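\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\hat{\mathscr G}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\E}{\bm E}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\title{Sharp spectral structure of electromagnetic scattering\\ on Lipschitz dielectrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Green operator $\G$ of electromagnetic scattering on a bounded Lipschitz dielectric. The polynomial $\G(\hat I+2\G)$ is compact exactly when the boundary is asymptotically flat, and we determine which boundaries place it in each Schatten class $\Sp_p$. For an asymptotically flat boundary, the spectral series $\sum_\lambda|\lambda|^q|1+2\lambda|^p$ converges if and only if $q>3/2$, $p>2$ and the boundary has Besov regularity $B^{1+2/p}_{p,p}$. The eigenvalues obey a volume Weyl law at $0$ for every Lipschitz shape. At $-1/2$ they obey a surface Weyl law precisely when the curvature is square integrable. The results on the boundary also hold for the Neumann--Poincar\'e operator.
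\end{abstract}

\section{Introduction}

\subsection{Born equation on Lipschitz dielectrics}

Let a homogeneous body of susceptibility $\chi=\epsilon_r-1$ fill a non-empty bounded open set $V\subset\R^3$. An incident beam of wave number $k>0$ produces in $V$ a field $\E$ that solves the \emph{Born equation} $(\hat I-\chi\G)\E=\E_{\rm inc}$, where
\begin{equation}
(\G\E)(x)=\nabla\times\nabla\times\int_V\frac{\E(y)e^{-ik|x-y|}}{4\pi|x-y|}\,dy-\E(x),\qquad x\in V.
\end{equation}
We let the \emph{Green operator} $\G$ act on $\Phi=\{\E\in L^2(V;\mathbb C^3):\nabla\cdot\E=0\}$. It is not Hermitian, and its eigenvalues $\lambda=1/\chi$ describe the optical resonances of the body.

For a smooth boundary, Zhou \cite[Theorems 1.1 and 1.2]{Zhou} proved that $\G(\hat I+2\G)$ is compact, that $\G(\hat I+2\G)^2$ is Hilbert--Schmidt, and that $\sum_\lambda|\lambda|^2|1+2\lambda|^4<\infty$. Our task is to find the exact exponents in these statements and the exact boundary regularity that they require.

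Throughout, $\Sigma=\partial V$ is Lipschitz, that is, it is covered by finitely many \emph{charts}. After a rigid motion, a chart is a cylinder $Z=D\times(-h,h)$ over an open disc $D$, with a Lipschitz function $\phi\colon D\to(-h/2,h/2)$ such that $V\cap Z=\{x\in Z:x_3<\phi(x')\}$. Neither $V$ nor its exterior needs to be connected. We measure the deviation of $\Sigma$ from a plane by
\begin{equation}
\beta_\phi(x',r)=r^{-3}\inf_{\ell\text{ affine}}\int_{|y'-x'|<r}|\phi(y')-\ell(y')|\,dy'.
\end{equation}
Consider the boxes $D'\times(0,r_0)$, where $D'\Subset D$ is a disc and $r_0$ is small, with the measure $r^{-3}dx'dr$. We say that $\Sigma$ is
\begin{itemize}
\item \emph{asymptotically flat} if $\beta_\phi\to0$ as $r\to0$, uniformly on each $D'$;
\item of class $B_p$ (resp.\ $B_{p,\infty}$), for $2<p<\infty$, if $\beta_\phi$ is in $L^p$ (resp.\ weak $L^p$) on each box;
\item of class $W^{2,2}$ if $\phi\in W^{2,2}_{\rm loc}(D)$.
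\end{itemize}
These conditions are imposed in every chart of some finite cover. The proofs show that the choice of cover does not matter. Class $B_p$ means that $\phi$ is locally in the Besov space $B^{1+2/p}_{p,p}$ \cite{Dorronsoro}. Every $C^1$ surface is asymptotically flat, while a surface with an edge or a conical tip is not.

A surface of class $W^{2,2}$ has, almost everywhere, a second fundamental form $\II$ with principal curvatures $\kappa_1,\kappa_2\in L^2(\Sigma)$, taken positive for a ball. With $s_\pm=\max(\pm s,0)$, put
\begin{equation}\label{eq:const}
\begin{split}
C_\pm&=\frac1{128\pi^2}\int_\Sigma\int_0^{2\pi}(\kappa_1\cos^2\theta+\kappa_2\sin^2\theta)_\pm^2\,d\theta\,dS,\\
C_\Sigma&=C_++C_-=\frac1{512\pi}\int_\Sigma(3\kappa_1^2+2\kappa_1\kappa_2+3\kappa_2^2)\,dS.
\end{split}
\end{equation}
We set $C_\Sigma=+\infty$ if $\Sigma$ is not of class $W^{2,2}$. Always $C_\Sigma>0$, since otherwise every $\phi$ would be affine, which is impossible near a point of $\Sigma$ farthest from the origin.

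\subsection{Statement of results and plan of proof}

Write $\Sp_p$ for the Schatten class, and $\Sp_{p,\infty}$ for the compact operators whose singular values are $O(j^{-1/p})$. Eigenvalues are counted with algebraic multiplicity.

\begin{theorem}[Compact and Schatten polynomials]\label{thm:poly}
For every bounded Lipschitz dielectric and every $k>0$, the following hold on $\Phi$.
\begin{description}
\item[Polynomial compactness] $\G(\hat I+2\G)$ is compact if and only if $\Sigma$ is asymptotically flat.
\item[Schatten classes] For $2<p<\infty$, it belongs to $\Sp_p$ (resp.\ $\Sp_{p,\infty}$) if and only if $\Sigma$ is of class $B_p$ (resp.\ $B_{p,\infty}$).
\item[Endpoint] It belongs to $\Sp_{2,\infty}$ if and only if $\Sigma$ is of class $W^{2,2}$. It never belongs to $\Sp_2$.
\item[Hilbert--Schmidt polynomial] $\G(\hat I+2\G)^2\in\Sp_2$ if and only if $\Sigma$ is of class $B_4$.
\end{description}
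\end{theorem}

When $\Sigma$ is asymptotically flat, the spectrum outside $\{0,-\frac12\}$ consists of isolated eigenvalues of finite multiplicity. All spectral series below run over these eigenvalues. Let $N(t)$ count those with $t<|\lambda+\frac12|<\frac14$, and let $N_\pm(t)$ count those with $|\lambda+\frac12|<\frac14$ and $\pm\re(\lambda+\frac12)>t$.

\begin{theorem}[Weyl laws and spectral series]\label{thm:weyl}
For every bounded Lipschitz dielectric and every $k>0$, the following hold.
\begin{description}
\item[Dielectric resonances] For small $\varrho>0$, the spectrum in $0<|\lambda|<\varrho$ is discrete, and
\begin{equation}\label{eq:weyl0}
\lim_{t\to0^+}t^{3/2}\,\#\{\lambda:t<|\lambda|<\varrho\}=\frac{k^3|V|}{3\pi^2}.
\end{equation}
\item[Plasmonic resonances] If $\Sigma$ is of class $W^{2,2}$, then
\begin{equation}\label{eq:weyl1}
\lim_{t\to0^+}t^2N_\pm(t)=C_\pm,\qquad\lim_{t\to0^+}t^2N(t)=C_\Sigma.
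\end{equation}
If $\Sigma$ is asymptotically flat but not of class $W^{2,2}$, then $\limsup_{t\to0^+}t^2N(t)=+\infty$.
\item[Spectral series] Let $\Sigma$ be asymptotically flat and $p,q\in\R$. Then
\begin{equation}\label{eq:series}
\sum_\lambda|\lambda|^q|1+2\lambda|^p<\infty\iff q>\tfrac32,\ p>2\text{ and }\Sigma\text{ is of class }B_p.
\end{equation}
Moreover, whether or not $C_\Sigma$ is finite,
\begin{equation}\label{eq:abel}
\lim_{p\to2^+}(p-2)\sum_\lambda|\lambda|^2|1+2\lambda|^p=2C_\Sigma.
\end{equation}
\end{description}
\end{theorem}

The resonances near $-\frac12$ are governed by the Neumann--Poincar\'e operator
\[
(\mathcal K^*g)(x)=\mathrm{p.v.}\int_\Sigma\frac{\nu(x)\cdot(x-y)}{4\pi|x-y|^3}\,g(y)\,dS_y,
\]
where $\nu$ is the outward normal. For this operator we obtain the following.

\begin{corollary}[Neumann--Poincar\'e spectrum]\label{cor:NP}
The first three assertions of Theorem \ref{thm:poly} hold for $\mathcal K^*$ on $H^{-1/2}(\Sigma)$ in place of $\G(\hat I+2\G)$. If $\Sigma$ is of class $W^{2,2}$, then $t^2\#\{j:\pm\lambda_j(\mathcal K^*)>t\}\to C_\pm$. If $\Sigma$ is of class $C^{1,\alpha}$ with $0<\alpha\le1$, then $|\lambda_j(\mathcal K^*)|=O(j^{-\alpha/2})$, and the exponent cannot be improved.
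\end{corollary}

These statements relate to earlier work as follows.
\begin{itemize}
\item For smooth bodies, the essential spectrum was also determined by Costabel--Darrigrand--Sakly \cite{CDS}, and explicit norm bounds were given in \cite{ZhouI}. The series of \cite{Zhou} is the case $(q,p)=(2,4)$ of \eqref{eq:series}.
\item The constants \eqref{eq:const} were discovered for $\mathcal K^*$ by Miyanishi \cite{Miyanishi}, who obtained $C_\Sigma$ on $C^{2,\alpha}$ surfaces, and by Miyanishi--Rozenblum \cite{MR}, who obtained $C_\pm$ on smooth ones. Ji--Kawagoe--Miyanishi \cite{JKM} give remainder estimates for smooth surfaces of positive curvature. We give no remainder, but we lower the regularity to $W^{2,2}$ and show that this is necessary.
\item On $C^{1,\alpha}$ surfaces, Fukushima--Kang--Miyanishi \cite{FKM} proved $|\lambda_j(\mathcal K^*)|=o(j^{-\alpha/2+\varepsilon})$ for every $\varepsilon>0$. They asked whether the exponent is optimal and whether $O(j^{-\alpha/2})$ holds. Corollary \ref{cor:NP} answers both questions in three dimensions. Compactness on $L^p(\Sigma)$, a different problem, is studied by Hofmann--Mitrea--Taylor \cite{HMT}.
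\item Several ideas are borrowed. Ahlfors \cite{Ahlfors} bounded planar Fredholm eigenvalues by the distortion of a reflection, and planar Schatten criteria are known for the Grunsky operator \cite{Jones}. Our Toeplitz bound is of the type due to Luecking \cite{Luecking}. The Fourier series device in \S\ref{sec:nec} comes from Janson--Wolff \cite{JW}. The endpoint phenomenon parallels that for commutators with Riesz transforms \cite{RS,FSZ}, and the limit $p\to2^+$ follows Bourgain--Brezis--Mironescu \cite{BBM}.
\end{itemize}

In \S\ref{sec:static} we replace $\G$ by a Hermitian model and prove \eqref{eq:weyl0}. In \S\ref{sec:reg} we identify the surface part of this model with a Toeplitz operator on harmonic fields, up to a smaller error, and then recover $\beta_\phi$ from its matrix elements. In \S\ref{sec:curv} we compute the asymptotics of the Toeplitz operator by magnifying $V$ at almost every boundary point, and we complete the proofs.

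\section{Static reduction and dielectric resonances}\label{sec:static}

In this section we isolate the surface part of $\G$ (\S\ref{sec:harm}) and control the non-Hermitian remainder (\S\ref{sec:model}). Only the Lipschitz condition is used.

Fields on $V$ are extended by zero. Constants $c,C>0$ may depend on $V$, $k$ and the charts. For a compact operator $\hat B$, let $n(t;\hat B)$ count the singular values above $t$. If $\hat B$ is Hermitian, let $n_\pm(t;\hat B)$ count the eigenvalues of $\pm\hat B$ above $t$. Recall Weyl's inequality
\begin{equation}\label{eq:Wineq}
n_\pm(t_1+t_2;\hat B_1+\hat B_2)\le n_\pm(t_1;\hat B_1)+n(t_2;\hat B_2).
\end{equation}
It shows that a perturbation in $\Sp_q$ with $q<p$ does not alter asymptotics of order $t^{-p}$.

\subsection{Harmonic fields and Toeplitz operators}\label{sec:harm}

We use the classical orthogonal decomposition (cf.\ \cite{FP})
\[
L^2(V;\mathbb C^3)=\nabla H^1_0(V)\oplus\Phi_0\oplus W,\qquad\Phi=\Phi_0\oplus W,
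\]
where $\Phi_0=(\nabla H^1(V))^\perp$ and $W=\{\nabla u:u\in H^1(V),\ \Delta u=0\}$. Let $\hat\Pi$ be the orthogonal projection onto $W$. Let $\hat P$ be the orthogonal projection of $L^2(\R^3;\mathbb C^3)$ onto gradients, whose Fourier multiplier is $P(\xi)=\xi\xi^{\rm T}/|\xi|^2$. The static Green operator $\G_0=-1_V\hat P1_V$ is Hermitian. It equals $-\hat I$ on $\nabla H_0^1(V)$ and $0$ on $\Phi_0$, so it preserves $W$. Put
\[
\hat K=(\G_0+\tfrac12\hat I)|_W.
\]
By the Sobolev extension theorem, a bounded operator $\hat L\ge0$ on $W$ is defined by
\begin{equation}\label{eq:L}
\langle\E,\hat L\E\rangle=\inf\Big\{\int_{\R^3\setminus V}|\nabla v|^2:\ v\in H^1(\R^3),\ \nabla v=\E\text{ in }V\Big\}.
\end{equation}
The next lemma is a form of Poincar\'e's variational principle (cf.\ \cite{KPS}).

\begin{lemma}[Exterior energy]\label{lm:L}
We have $\G_0|_W=-(\hat I+\hat L)^{-1}$ and $\hat K=\frac12(\hat L-\hat I)(\hat L+\hat I)^{-1}$.
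\end{lemma}

\begin{proof}
For $\E\in W$,
\[
-\langle\E,\G_0\E\rangle=\|\hat P\E\|^2=\sup_{v\in H^1(\R^3)}\Big(2\re\langle\E,\nabla v\rangle-\int_{\R^3}|\nabla v|^2\Big).
\]
Subtracting an element of $H_0^1(V)$ from $v$, we can make $\bm F=\nabla v|_V$ lie in $W$ without decreasing the bracket. Hence the supremum equals
\[
\sup_{\bm F\in W}\big(2\re\langle\E,\bm F\rangle-\langle\bm F,(\hat I+\hat L)\bm F\rangle\big)=\langle\E,(\hat I+\hat L)^{-1}\E\rangle.\qedhere
\]
\end{proof}

Let $d(x)=\operatorname{dist}(x,\Sigma)$, and let $\omega$ be the measure $d(x)^{-3}dx$ on $V$. Since $|\{d<s\}|\le Cs$ for small $s$, we have $d\in L^{2,\infty}(\omega)$, and $d\in L^p(\omega)$ for $p>2$. For a bounded matrix function $m$ on $V$, let $\hat T_m=\hat\Pi m\hat\Pi$, acting on $W$.

\begin{lemma}[Toeplitz bounds]\label{lm:toep}
We have $\|\hat T_m\|\le\|m\|_\infty$ and $\|\hat T_m\|_{\Sp_1}\le C\|m\|_{L^1(\omega)}$. Consequently
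\begin{equation}\label{eq:count}
n(2t;\hat T_m)\le\frac Ct\int_{|m|>t}|m|\,d\omega,
\end{equation}
and $m\mapsto\hat T_m$ maps $L^p(\omega)$ to $\Sp_p$ and $L^{p,\infty}(\omega)$ to $\Sp_{p,\infty}$, for $1<p<\infty$.
\end{lemma}

\begin{proof}
By the mean value property, the evaluation map $\mathcal E_x\colon W\to\mathbb C^3$ satisfies $\|\mathcal E_x\|^2\le Cd(x)^{-3}$. Since $\hat T_m=\int_V\mathcal E_x^*m(x)\mathcal E_x\,dx$, the trace norm bound follows. Splitting $m$ at height $t$ gives \eqref{eq:count}, and interpolation gives the rest.
\end{proof}

\subsection{A Hermitian model for the Green operator}\label{sec:model}

\begin{proposition}[Hermitian model]\label{prop:model}
There is a compact operator $\hat A_0\ge0$ on $\Phi_0$ with $t^{3/2}n(t;\hat A_0)\to k^3|V|/(3\pi^2)$ as $t\to0^+$, such that
\begin{equation}\label{eq:model}
\G-\big[\hat A_0\oplus(\hat K-\tfrac12\hat I)\big]\in\Sp_{4/3}.
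\end{equation}
\end{proposition}

\begin{proof}
The operator $\hat\gamma=\G-\G_0$ is the compression to $V$ of the Fourier multiplier $k^2(|\xi|^2-k^2+i0)^{-1}(I-P(\xi))$. Take a smooth function $0\le\vartheta\le1$ that vanishes for $|\xi|\le2k$ and equals $1$ for $|\xi|\ge3k$. Let $\hat\gamma_0\ge0$ be the compression of $k^2\vartheta(\xi)|\xi|^{-2}(I-P(\xi))$. Both $\hat\gamma$ and $\hat\gamma_0$ vanish on $\nabla H_0^1(V)$ and have range in $\Phi$.

The two multipliers differ by a compactly supported distribution plus an integrable function. The former gives a smooth kernel, and the latter gives a product of two Hilbert--Schmidt operators. Thus $\hat\gamma-\hat\gamma_0\in\Sp_1$.

The Birman--Solomyak formula \cite{BS} applies to the compression to $V$ of a smooth Hermitian multiplier that agrees at infinity with a homogeneous one $b_0$ of negative degree. It states that the counting function $n(t)$ is asymptotic to $(2\pi)^{-3}|V|\int n(t;b_0(\xi))\,d\xi$. Since $I-P(\xi)$ has rank two,
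\[
n(t;\hat\gamma_0)\sim\frac{2|V|}{(2\pi)^3}\cdot\frac{4\pi}3k^3t^{-3/2}=\frac{k^3|V|}{3\pi^2}\,t^{-3/2}.
\]

Put $\hat J=(1-\Delta)^{-1/2}$. For a bounded multiplier $\hat B$,
\[
\hat\gamma_0\hat\Pi=(1_V\hat J)\,\hat B\,(\hat J1_Vd^{-1/4})\,(d^{1/4}\hat\Pi).
\]
The inequality $\|f(x)g(-i\nabla)\|_{\Sp_q}\le C\|f\|_q\|g\|_q$, valid for $q\ge2$ \cite[Theorem 4.1]{Simon}, puts the first and third factors in $\Sp_{3.1}$. The last factor is in $\Sp_9$, because $d^{1/2}\in L^{9/2}(\omega)$. As $\frac2{3.1}+\frac19>\frac34$, we get $\hat\gamma_0\hat\Pi\in\Sp_{4/3}$.

Let $\hat A_0$ be the compression of $\hat\gamma_0$ to $\Phi_0$. Then $\hat\gamma_0-(\hat A_0\oplus0)\in\Sp_{4/3}$, which gives both assertions.
\end{proof}

\begin{lemma}[Transfer of eigenvalue counts]\label{lm:transfer}
Let $\hat A$ be bounded and Hermitian, and let $\hat G-\hat A\in\Sp_p$ with $1<p<\infty$. Suppose that $\sigma_{\rm ess}(\hat A)\cap[c-\varrho,c+\varrho]\subset\{c\}$. Then the spectrum of $\hat G$ in $0<|\lambda-c|\le\varrho$ consists of isolated eigenvalues of finite multiplicity.

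Among these, let $G_\pm(t)$ count those with $\pm\re(\lambda-c)>t$, and let $G(t)$ count those with $|\lambda-c|>t$. Define $A_\pm(t)$ and $A(t)$ in the same way for $\hat A$. For each $0<\varepsilon<1$,
\[
A_\pm((1+\varepsilon)t)-O(t^{-p})\le G_\pm(t)\le A_\pm((1-\varepsilon)t)+O(t^{-p})\qquad(t\to0^+),
\]
and the same inequalities hold without the subscripts.
\end{lemma}

\begin{proof}
The first assertion is the analytic Fredholm theorem. Decreasing $\varrho$ changes the counts by $O(1)$, so we may assume that the circle $|\lambda-c|=\varrho$ avoids $\sigma(\hat G)$. Let $Y$ be the Riesz subspace for its interior.

On $Y\oplus Y^\perp$ the operator $\hat G$ is upper triangular, with diagonal blocks $\hat G_1,\hat G_2$, and $c\notin\sigma(\hat G_2)$. The off-diagonal block is also a block of $\hat G-\hat G^*$, so it lies in $\Sp_p$. So do $\im\hat G_1$ and $\im\hat G_2$. It follows that $c\notin\sigma_{\rm ess}(\re\hat G_2)$ and $\sigma_{\rm ess}(\re\hat G_1)\subset\{c\}$. In particular $\hat G_1-c$ is compact.

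By Ringrose's theorem \cite{Ringrose}, $\hat G_1-c=\hat N+\hat Q$, where $\hat N$ is compact and normal with the same non-zero eigenvalues and multiplicities, and $\hat Q$ is compact and quasinilpotent. The numbers $\im\lambda$ are diagonal entries of $\im\hat G_1$ in a Schur orthonormal system, so
\begin{equation}\label{eq:im}
\sum|\im\lambda|^p<\infty.
\end{equation}
Hence $\im\hat Q\in\Sp_p$. By Matsaev's theorem \cite[Ch.~III, \S6]{GK}, a compact quasinilpotent operator with imaginary part in $\Sp_p$, $1<p<\infty$, is itself in $\Sp_p$. Therefore $\hat A$ differs from $(c+\re\hat N)\oplus\re\hat G_2$ by a Hermitian operator in $\Sp_p$.

Split this difference into a part of norm at most $\varepsilon t$ and a part of rank $O(t^{-p})$. The first part moves the ends of a counting interval by at most $\varepsilon t$. The second changes the count by at most its rank. Applied to $(c+t,c+\varrho')$ and $(c-\varrho',c-t)$, with $\varrho'$ small, this gives the bounds on $G_\pm$. By \eqref{eq:im}, only $O(t^{-p})$ eigenvalues have $|\im\lambda|>\varepsilon t$, which gives the bounds on $G$.
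\end{proof}

By Lemma \ref{lm:L}, the spectrum of $\hat K-\frac12\hat I$ is bounded away from $0$. Proposition \ref{prop:model} and Lemma \ref{lm:transfer}, with $c=0$ and $p=\frac43$, therefore prove \eqref{eq:weyl0}.

\section{Boundary regularity and polynomial compactness}\label{sec:reg}

We now compare the size of $\hat K$ with that of $\beta_\phi$, first from above (\S\ref{sec:suf}) and then from below (\S\ref{sec:nec}).

\subsection{Reflection across the boundary and sufficiency}\label{sec:suf}

Each of the classes $B_p$, $B_{p,\infty}$ and $W^{2,2}$ consists of asymptotically flat surfaces. For the first two, note that $\beta_\phi(x',r)>\varepsilon$ forces $\beta_\phi>c\varepsilon$ on the set $\{|y'-x'|<r,\ 2r<s<3r\}$ of points $(y',s)$, whose measure is a fixed positive number. For the third, Poincar\'e's inequality gives
\begin{equation}\label{eq:poinc}
\beta_\phi(x',r)\le\frac Cr\int_{|y'-x'|<r}|\nabla^2\phi|\le C\Big(\int_{|y'-x'|<r}|\nabla^2\phi|^2\Big)^{1/2}.
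\end{equation}
In this subsection we assume that $\Sigma$ is asymptotically flat.

Take a finite cover by charts $Z_i$, and functions $0\le\theta_i\in C_c^\infty(Z_i)$ with $\sum\theta_i=1$ near $\Sigma$. Choose smaller cylinders $Z_i'\Subset Z_i$, with bases $D_i'$, that contain $\operatorname{supp}\theta_i$. Put
\[
f=\sum_i\theta_i\cdot(x_3-\phi_i(x')),
\]
each term being written in its own coordinates. This function is Lipschitz. Near $\Sigma$ it is negative in $V$, positive outside $\overline V$, and satisfies $|f|\asymp d$. Let $\beta_f(x,r)=r^{-4}\inf_\ell\int_{B(x,r)}|f-\ell|$, with $\ell$ affine. Best affine approximants of Lipschitz functions have bounded slope, so Taylor's formula for $\theta_i$ gives, for small $r$,
\begin{equation}\label{eq:betaf}
\beta_f(x,r)\le Cr+C\sum_{i:\,x\in Z_i'}\beta_{\phi_i}(x',r).
\end{equation}

Let $\tau$ be a regularized distance \cite[Ch.~VI, \S2]{Stein}. It is smooth off $\Sigma$, with $cd\le\tau\le d$ and $|\partial^\alpha\tau|\le C_\alpha d^{1-|\alpha|}$. Choose a real $\psi\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments of orders one and two. Off $\Sigma$, define
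\[
\delta(x)=\int f(y)\,\tau(x)^{-3}\psi\Big(\frac{x-y}{\tau(x)}\Big)dy.
\]
This averaging reproduces every polynomial $\mathfrak p$ of degree at most two. Differentiating the kernel, we get
\begin{equation}\label{eq:delta}
|\partial^\alpha(\delta-\mathfrak p)(x)|\le Cd(x)^{-3-|\alpha|}\int_{B(x,d(x))}|f-\mathfrak p|,\qquad|\alpha|\le2.
\end{equation}
Wherever $\nabla\delta\neq0$, put
\[
\rho(x)=x-\frac{2\delta\nabla\delta}{|\nabla\delta|^2},\qquad M=\frac{\delta\,\nabla^2\delta}{|\nabla\delta|^2},\qquad\bm n=\frac{\nabla\delta}{|\nabla\delta|},
\]
and set $\rho(x)=x$ on $\Sigma$. Direct differentiation gives
\begin{equation}\label{eq:Drho}
D\rho=(I-2\bm n\bm n^{\rm T})(I-2M).
\end{equation}

\begin{lemma}[Asymptotically conformal reflection]\label{lm:refl}
For small $\varepsilon_0$, the map $\rho$ is bi-Lipschitz from $U=\{d<\varepsilon_0\}$ onto an open neighborhood of $\Sigma$, and it interchanges the two sides of $\Sigma$. Moreover $|M(x)|\le C\beta_f(x,d(x))$ in $U\setminus\Sigma$.
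\end{lemma}

\begin{proof}
Fix a large number $\Lambda$, and let $d=d(x)\to0^+$. All error terms below are uniform in $x$. Let $\ell$ be a best affine approximant to $f$ on $B(x,2\Lambda d)$. By \eqref{eq:betaf}, the Lipschitz function $f-\ell$ has mean modulus $o(d)$ on this ball, so its supremum there is $o(d)$. Since $|f(x)|\ge cd$ and $f$ vanishes at a point at distance $d$ from $x$, we have $c\le|\nabla\ell|\le C$, with constants independent of $\Lambda$.

If $|y-x|\le\Lambda d/2$ and $d(y)\ge d/\Lambda$, then \eqref{eq:delta} gives
\begin{equation}\label{eq:near}
\delta(y)=\ell(y)+o(d),\qquad\nabla\delta(y)=\nabla\ell+o(1),\qquad M(y)=o(1).
\end{equation}
Take $y=x$. Then $|\nabla\delta|\asymp1$ and $|\delta|\asymp d$, so \eqref{eq:delta} gives the bound on $M$. Also $\rho(x)$ is within $o(d)$ of the mirror image of $x$ in the plane $\ell=0$. Thus
\[
|\rho(x)-x|\le Cd,\qquad f(\rho(x))=-f(x)+o(d).
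\]
So $\rho$ interchanges the sides, and $d(\rho(x))\asymp d$. If $\Lambda$ was chosen large enough, \eqref{eq:near} applies to $y=\rho(x)$ as well. By \eqref{eq:Drho}, $D(\rho\circ\rho)(x)=I+o(1)$.

The bounds $|D\rho|\le C$ and $|\rho(x)-x|\le Cd(x)$ show that $\rho$ is Lipschitz near $\Sigma$. As $\Sigma$ has zero volume, $\rho\circ\rho-\mathrm{id}$ is $\frac12$-Lipschitz on every ball in a thin neighborhood of $\Sigma$. Hence $|\rho(x)-\rho(y)|\ge c|x-y|$ on such balls. If $\varepsilon_0$ is small, this covers all $x,y\in U$ with $|x-y|\le4C\varepsilon_0$. For the other pairs the same bound follows from $|\rho-\mathrm{id}|\le C\varepsilon_0$. The set $\rho(U)$ is open by invariance of domain.
\end{proof}

Decrease $\varepsilon_0$ so that $M$ is uniformly small, and set $M=0$ on $V\setminus U$. On $V$, define
\begin{equation}\label{eq:mu}
\mu=4M-2(\Tr M)I.
\end{equation}
The linear map $M\mapsto\mu$ is invertible, so $|\mu|\asymp|M|$.

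\begin{proposition}[Toeplitz representation]\label{prop:toep}
There is an open set $\Omega\Subset V$ such that
\[
\hat L-\hat I=\hat T_\mu+\hat R,\qquad\pm\hat R\le C\,\hat T_{|\mu|^2+1_\Omega}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Drho}, the map $\rho$ pulls the exterior Dirichlet integral back to $\int_{U\cap V}a[\nabla u]$. Here $a[\bm F]=\bm F^*\cdot a\bm F$, and
\[
a=\det(I-2M)\,(I-2M)^{-2}=I+\mu+O(|\mu|^2),\qquad a\ge\tfrac12I.
\]
Choose $\zeta\in C_c^\infty(U)$ equal to $1$ near $\Sigma$. Make its support thin enough that
\begin{equation}\label{eq:fried}
\|w\|_{L^2(V\cap\operatorname{supp}\zeta)}\le C\|\nabla w\|_{L^2(U\cap V)}
\end{equation}
whenever $w$ has zero trace on $\Sigma$. This inequality follows by integrating along vertical segments in the charts. Let $\Omega\Subset V$ be a smooth open set that contains the closure of $V\cap\{\zeta\ne1\}$ and meets each component of $V$ in a non-empty connected set.

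Let $\E=\nabla u\in W$, where $u$ has mean zero on each component of $\Omega$. Extend $u$ by $(\zeta u)\circ\rho^{-1}$ on $\rho(U\cap V)$, and by zero elsewhere. The traces match, because $\rho$ fixes $\Sigma$. Using this extension in \eqref{eq:L}, and Poincar\'e's inequality on $\Omega$, we get
\[
\langle\E,\hat L\E\rangle\le\int_Va[\E]+C\int_\Omega|\E|^2.
\]

Conversely, let $v$ be admissible in \eqref{eq:L}. The function $w=v\circ\rho-v$ on $U\cap V$ has zero trace on $\Sigma$, and
\[
\int_{\R^3\setminus V}|\nabla v|^2\ge\int_{U\cap V}\Big(a[\E]+2\re\E^*\cdot(a-I)\nabla w+2\re\E^*\cdot\nabla w+\tfrac12|\nabla w|^2\Big).
\]
Since $\zeta w\in H_0^1(V)$, we may replace $w$ by $(1-\zeta)w$ in the third term. By \eqref{eq:fried}, that term is then bounded by $C\|\E\|_{L^2(\Omega)}\|\nabla w\|_{L^2(U\cap V)}$. Absorb $\nabla w$ in the last term, and note that $V\setminus U\subset\Omega$. This gives
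\[
\langle\E,\hat L\E\rangle\ge\int_Va[\E]-C\int_V(|\mu|^2+1_\Omega)|\E|^2.
\]
The two estimates and the expansion of $a$ prove the claim.
\end{proof}

\begin{corollary}[Sufficiency]\label{cor:suf}
If $\Sigma$ is asymptotically flat, then $\hat K$ is compact. If $\Sigma$ is of class $B_p$, $B_{p,\infty}$ or $W^{2,2}$, then $\hat K$ is in $\Sp_p$, $\Sp_{p,\infty}$ or $\Sp_{2,\infty}$, respectively. In the last case $\hat R\in\Sp_{3/2}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lm:L}, we may replace $\hat K$ by $\hat L-\hat I$. The symbols $\mu$ and $|\mu|^2+1_\Omega$ tend to zero at $\Sigma$. Their Toeplitz operators are thus norm limits of trace class operators, which proves compactness.

In $V\cap Z_i'\cap U$, use the coordinates $x=(x',\phi_i(x')-s)$. Then $d\le s\le Cd$, the measure $\omega$ is comparable to $s^{-3}dx'ds$, and $\beta_{\phi_i}(x',d)\le C\beta_{\phi_i}(x',s)$. By Lemma \ref{lm:refl} and \eqref{eq:betaf}, the classes $B_p$ and $B_{p,\infty}$ give $\mu\in L^p(\omega)$ and $\mu\in L^{p,\infty}(\omega)$, respectively. As $\mu$ is bounded, Lemma \ref{lm:toep} and Proposition \ref{prop:toep} apply.

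Let $\Sigma$ be of class $W^{2,2}$. By \eqref{eq:poinc} and the Hardy--Littlewood maximal theorem, there are $h_i\in L^2(D_i')$ such that each $x\in U\cap V$ satisfies $|\mu(x)|\le sh_i(x')$ in at least one chart with $x\in Z_i'$. Integrating in $s$, we find for $\lambda>0$ and $0<S\le\infty$ that
\begin{equation}\label{eq:tails}
\int_{|\mu|>\lambda,\ d\le S}|\mu|\,d\omega\le\frac C\lambda\sum_i\int_{h_i>\lambda/(CS)}h_i^2\,dx'.
\end{equation}
The case $S=\infty$ gives $\mu\in L^{2,\infty}(\omega)$. Hence $|\mu|^2+1_\Omega\in L^{3/2}(\omega)$, and the remaining claims follow.
\end{proof}

\subsection{Matrix elements and necessity}\label{sec:nec}

We return to an arbitrary Lipschitz boundary, and fix a chart and a disc $D'\Subset D$. In this subsection $x=(x',\phi(x'))$ and $y=(y',\phi(y'))$. Let $F$ be smooth with compact support in $Z$, and let $g$ be bounded with compact support in $D$. If $\operatorname{supp}F$ misses the graph over $\operatorname{supp}g$, put
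\[
\mathcal B(F,g)=\iint F(x)g(y')\,\frac{\phi(x')-\phi(y')-\nabla\phi(x')\cdot(x'-y')}{|x-y|^3}\,dx'dy'.
\]
When $\int g=0$, define $\E_g\in W$ by requiring $\int_V\E_g\cdot\nabla v=\int g(y')v(y)\,dy'$ for all $v\in H^1(V)$. Then $\hat P\E_g$ is the gradient of the potential $\int g(y')(4\pi|\cdot-y|)^{-1}dy'$, which is smooth and harmonic near $\operatorname{supp}F$. Also $\int_V\E_g\cdot\nabla F=0$. Green's formula therefore gives
\begin{equation}\label{eq:matrix}
\mathcal B(F,g)=4\pi\int_V\nabla F\cdot\hat K\E_g.
\end{equation}

Take a dyadic $r_0$ so small that the constructions below stay in a compact part of the chart. Let $\mathcal Q$ be the family of all dyadic squares contained in a dyadic square of side $r_0$ that meets $D'$. For $Q=y_Q+[0,r)^2\in\mathcal Q$, write $r=r_Q$ for its side and $Q^j$ for its $j$-th ancestor. Let $D_Q$ be the disc of radius $3r$ about $y_Q$, and let $z_Q$ be the point of the graph over $y_Q-6re_1$.

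\begin{lemma}[Test families]\label{lm:test}
Let $F_Q\in C_c^\infty(B(z_Q,r))$ satisfy $|\nabla F_Q|\le r^{-3/2}$, and let $g_Q$ be supported in $D_Q$ with $|g_Q|\le r^{-3/2}$. Then
\[
\mathcal B(F_Q,g_Q)=\mathcal L_Q(\hat K)+O(r_Q^2),
\]
where $\mathcal L=(\mathcal L_Q)_{Q\in\mathcal Q}$ is a linear map that is bounded from the bounded operators on $W$ to $\ell^\infty$, and from $\Sp_2$ to $\ell^2$. The constants do not depend on the choice of $F_Q$ and $g_Q$.
\end{lemma}

\begin{proof}
We first prove two Bessel inequalities. If $r_R\le r_Q$, then $|\langle\nabla F_Q,\nabla F_R\rangle|\le C(r_R/r_Q)^{3/2}$, and the product vanishes unless $|y_Q-y_R|\le Cr_Q$. Schur's test for this Gram matrix, with weights $r_Q$, gives
\begin{equation}\label{eq:bes1}
\sum_Q\Big|\int_V\nabla F_Q\cdot\E\Big|^2\le C\|\E\|^2.
\end{equation}
Next, suppose that each $h_Q$ has integral zero, is bounded by $Cr^{-3/2}$, and is supported in the disc $D_Q^*$ of radius $10r$ about $y_Q$. By the trace theorem, for $v\in H^1(V)$,
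\begin{equation}\label{eq:bes2}
\begin{split}
\sum_Q\Big|\int_V\E_{h_Q}\cdot\nabla v\Big|^2&\le C\sum_Qr^{-3}\iint_{D_Q^*\times D_Q^*}|v(x)-v(y)|^2\,dx'dy'\\
&\le C\iint\frac{|v(x)-v(y)|^2}{|x'-y'|^3}\,dx'dy'\le C\|\nabla v\|_{L^2(V)}^2.
\end{split}
\end{equation}
In particular, $\sum_Q\|\hat B\E_{h_Q}\|^2\le C\|\hat B\|_{\Sp_2}^2$ for every $\hat B\in\Sp_2$.

The functions $g_Q$ need not have integral zero, so we pass their mass to the ancestors. Let $\sigma_Q$ be the uniform probability density on $Q+2re_1$. For $r<r_0$, put $h_Q=r^{1/2}(\sigma_Q-\sigma_{Q^1})$. Let $m_Q=\int g_Q=O(r^{1/2})$ and $2^Jr=r_0$. Then
\[
g_Q=(g_Q-m_Q\sigma_Q)+\sum_{j=0}^{J-1}m_Q(2^jr)^{-1/2}h_{Q^j}+m_Q\sigma_{Q^J}.
\]
All these terms are supported away from the projection of $\operatorname{supp}F_Q$, and the last one at distance at least $r_0$. Since $|F_Q|\le r^{-1/2}$, the last term contributes $O(r^2)$ to $\mathcal B(F_Q,g_Q)$. The others have integral zero. Define $\mathcal L_Q(\hat B)$ by inserting their sum in the right side of \eqref{eq:matrix}, with $F=F_Q$ and with $\hat B$ in place of $\hat K$.

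The coefficient of $h_{Q^j}$ is $O(2^{-j/2})$, so the $\ell^\infty$ bound is clear. For fixed $j$, group the squares by their ancestor $R=Q^j$. Then \eqref{eq:bes1} and \eqref{eq:bes2} give
\[
\sum_Q\Big|\int_V\nabla F_Q\cdot\hat B\E_{h_{Q^j}}\Big|^2\le C\sum_R\|\hat B\E_{h_R}\|^2\le C\|\hat B\|^2_{\Sp_2},
\]
with $C$ independent of $j$. The family $g_Q-m_Q\sigma_Q$ is treated in the same way. Summing over $j$ proves the $\ell^2$ bound.
\end{proof}

\begin{proposition}[Necessity]\label{prop:nec}
If $\hat K$ is compact, then $\Sigma$ is asymptotically flat. If $\hat K$ is in $\Sp_p$ or $\Sp_{p,\infty}$ with $2<p<\infty$, then $\Sigma$ is of class $B_p$ or $B_{p,\infty}$, respectively. If
\begin{equation}\label{eq:liminf}
\liminf_{p\to2^+}\,(p-2)\|\hat K\|_{\Sp_p}^p<\infty,
\end{equation}
and in particular if $\hat K\in\Sp_{2,\infty}$, then $\Sigma$ is of class $W^{2,2}$.
\end{proposition}

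\begin{proof}
Put $\beta_Q=\beta_\phi(y_Q,3r)$. By duality, there is a function $\psi_Q$ supported in $D_Q$ and orthogonal to affine functions, with $|\psi_Q|\le1$ and $\int\psi_Q\phi=(3r)^3\beta_Q$. Fix $0\le F\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac12)$, and put $f_Q=F((\cdot-z_Q)/r)$. Then
\begin{equation}\label{eq:lower}
\Big|\iint f_Q(x)\psi_Q(y')\big[\phi(x')-\phi(y')-\nabla\phi(x')\cdot(x'-y')\big]\,dx'dy'\Big|\ge cr^5\beta_Q.
\end{equation}

On the support of this integrand, $2r\le|x-y|\le C_0r$. Choose a smooth function on $\R^3$, with period $4C_0$ in each variable, that equals $|w|^3$ for $2\le|w|\le C_0$. Its Fourier series gives
\[
|x-y|^3=r^3\sum_{l\in\mathbb Z^3}c_l\,e_l(x/r)\,e_{-l}(y/r),\qquad e_l(w)=e^{i\pi l\cdot w/(2C_0)},
\]
with rapidly decreasing $c_l$. Multiply and divide the integrand of \eqref{eq:lower} by $|x-y|^3$. We obtain
\[
\beta_Q\le C\sum_l(1+|l|)\,|c_l|\,|\mathcal B(F_Q^l,g_Q^l)|,
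\]
where $F_Q^l=c(1+|l|)^{-1}r^{-1/2}f_Q\,e_l(\cdot/r)$ and $g_Q^l(y')=r^{-3/2}\psi_Q(y')e_{-l}(y/r)$. For each $l$, these families satisfy the hypotheses of Lemma \ref{lm:test}.

The sequence $(r_Q^2)$ is in $\ell^2$. By interpolation, $\mathcal L$ maps $\Sp_p$ to $\ell^p$, uniformly for $p\ge2$, and maps $\Sp_{p,\infty}$ to $\ell^{p,\infty}$ for $p>2$. By density, it maps compact operators to sequences tending to zero. Finally, $\beta_\phi\le C\beta_Q$ on $Q\times(r_Q/2,r_Q]$, and these sets have equal measure and cover $D'\times(0,r_0)$. This proves the first two assertions, together with the bound
\begin{equation}\label{eq:unif}
\|\beta_\phi\|_{L^p(D'\times(0,r_0))}\le C(1+\|\hat K\|_{\Sp_p}),\qquad2<p\le3,
\end{equation}
in which $C$ is independent of $p$.

Assume \eqref{eq:liminf}. Let $\phi_\varepsilon$ be a standard mollification of $\phi$, and let $D''\Subset D'$. Since $\beta_\phi(x',r)$ is a seminorm in $\phi$ that commutes with translations, Minkowski's inequality shows that $\beta_{\phi_\varepsilon}$ satisfies \eqref{eq:unif} over $D''$, for all small $\varepsilon$. Taylor's formula gives $\beta_{\phi_\varepsilon}\ge cr|\nabla^2\phi_\varepsilon(x')|-C_\varepsilon r^2$. Also $(p-2)\int_0^{r_0}r^{p-3}dr\to1$ as $p\to2^+$, while $r^2$ stays bounded in $L^p$ of the box. Hence
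\[
\int_{D''}|\nabla^2\phi_\varepsilon|^2\le C\liminf_{p\to2^+}\,(p-2)\|\hat K\|^p_{\Sp_p},
\]
with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $\phi\in W^{2,2}(D'')$.
\end{proof}

\section{Curvature and plasmonic resonances}\label{sec:curv}

It remains to compute the asymptotics of $\hat K$ (\S\ref{sec:blow}) and to translate the results back to $\G$ (\S\ref{sec:end}).

\subsection{Half-space limits and the surface Weyl law}\label{sec:blow}

In this subsection $\Sigma$ is of class $W^{2,2}$. A function in $W^{2,2}_{\rm loc}(\R^2)$ has a second-order Taylor expansion at almost every point, with its weak derivatives as coefficients \cite{CZ}. So for almost every $z\in\Sigma$ there is a quadratic polynomial $\mathfrak p_z$ with $f(x)=\mathfrak p_z(x)+o(|x-z|^2)$. By the definition of $f$, the vector $\nabla\mathfrak p_z(z)$ is a positive multiple of $\nu=\nu(z)$, and the matrix
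\[
S_z=\nabla^2\mathfrak p_z/|\nabla\mathfrak p_z(z)|
\]
restricts to $\II_z$ on the tangent plane.

Fix such a point $z$. Write $y=y'-\sigma\nu$, with $y'$ tangent, and let $H=\{\sigma>0\}$. As $t\to0^+$, the sets $V_t=(V-z)/t$ converge to $H$, and their boundaries converge locally uniformly to $\partial H$. For $y\in H$, the estimate \eqref{eq:delta} gives $M(z+ty)/t\to-\sigma S_z$. Hence
\begin{equation}\label{eq:blow}
\frac{d(z+ty)}t\to\sigma,\qquad\frac{\mu(z+ty)}t\to\sigma X_z,\qquad X_z=2(\Tr S_z)I-4S_z.
\end{equation}

Let $W(H)$ be the space of curl-free and divergence-free fields in $L^2(H;\mathbb C^3)$. Taking the Fourier transform in $y'$, we see that it is the isometric image of $L^2(\R^2)$ under
\begin{equation}\label{eq:half}
g\longmapsto\frac1{2\pi}\int e^{i\xi\cdot y'}\sqrt{2|\xi|}\,e^{-|\xi|\sigma}\,\bm v(\xi)\,g(\xi)\,d\xi,\qquad\bm v(\xi)=\frac{i\xi/|\xi|+\nu}{\sqrt2}.
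\end{equation}

\begin{lemma}[Convergence of projections]\label{lm:proj}
On $L^2(\R^3;\mathbb C^3)$, the orthogonal projections $\hat\Pi_t$ onto the spaces $W(V_t)$ of harmonic gradients converge strongly to the projection $\hat\Pi_H$ onto $W(H)$.
\end{lemma}

\begin{proof}
The field $1_H\nabla|y-\nu|^{-1}$ corresponds in \eqref{eq:half} to $g=|\xi|^{-1/2}e^{-|\xi|}$, which vanishes nowhere. So its tangential translates $\bm F=1_H\nabla|y-w|^{-1}$ span a dense subspace of $W(H)$. For small $t$, the field $\bm F_t=1_{V_t}\nabla|y-w|^{-1}$ lies in $W(V_t)$, and $\bm F_t\to\bm F$ in $L^2$ by dominated convergence.

Let $\E\in L^2$, and let $\E'$ be a weak limit point of $\hat\Pi_t\E$. It vanishes outside $H$, and it is curl-free and divergence-free in $H$. Thus $\E'\in W(H)$. Passing to the limit in $\langle\E-\hat\Pi_t\E,\bm F_t\rangle=0$ gives $\E'=\hat\Pi_H\E$. Weak convergence of orthogonal projections to an orthogonal projection is strong convergence.
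\end{proof}

\begin{proposition}[Surface Weyl law]\label{prop:weyl}
If $\Sigma$ is of class $W^{2,2}$, then $t^2n_\pm(t;\hat K)\to C_\pm$ as $t\to0^+$.
\end{proposition}

\begin{proof}
\emph{Truncation.} Fix $0<\eta<1$. Let $[X]_\eta=X\min\{1,(\eta|X|)^{-1}\}$ for a matrix $X$, and put
\[
m_t=[\mu/t]_\eta\,1_{\{d>\eta t\}}.
\]
We have $|\mu/t-m_t|\le|\mu|/t$, and the difference vanishes unless $d\le\eta t$ or $|\mu|>t/\eta$. By \eqref{eq:count} and \eqref{eq:tails}, for every $\varepsilon>0$,
\begin{equation}\label{eq:trunc}
\sup_{t>0}\,t^2n(2\varepsilon;\hat T_{\mu/t}-\hat T_{m_t})\le\frac C{\varepsilon^2}\sum_i\int_{h_i>\varepsilon/(C\eta)}h_i^2+\frac{C\eta}\varepsilon.
\end{equation}
The right side tends to zero as $\eta\to0$.

\emph{The half-space model.} By \eqref{eq:blow}, the functions $m_t(z+ty)$ converge boundedly and almost everywhere to $m^z(\sigma)=[\sigma X_z]_\eta1_{\{\sigma>\eta\}}$. Under \eqref{eq:half}, the operator $\hat\Pi_Hm^z\hat\Pi_H$ becomes multiplication by
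\[
b_\eta(z,\xi)=\int_0^\infty2|\xi|e^{-2|\xi|\sigma}\,\bm v^*\cdot m^z(\sigma)\bm v\,d\sigma.
\]
Let $e=\xi/|\xi|$, and let $e^\perp$ be a unit tangent vector orthogonal to it. Since $S_z$ is real and symmetric,
\[
\bm v^*\cdot X_z\bm v=2\Tr S_z-2e\cdot S_ze-2\nu\cdot S_z\nu=2\,\II_z(e^\perp,e^\perp).
\]
Hence $b_\eta$ is the product of
\[
b(z,\xi)=\II_z(e^\perp,e^\perp)/|\xi|
\]
and a factor in $[0,1]$ that increases to $1$ as $\eta\downarrow0$. For the measure $d\vol=(2\pi)^{-2}d\xi\,dS_z$, polar coordinates give
\begin{equation}\label{eq:vol}
\vol\{\pm b>\lambda\}=\vol\{\pm b\ge\lambda\}=16C_\pm\lambda^{-2},\qquad\lambda>0.
\end{equation}

\emph{Traces.} Let $j\ge2$ be an integer. As in Lemma \ref{lm:toep},
\[
\Tr\hat T_{m_t}^j=\int_V\Tr\big[m_t(x)\,\mathcal E_x\hat T_{m_t}^{j-1}\mathcal E_x^*\big]\,dx.
\]
Insert the partition of unity $\theta_i$. In the $i$-th chart substitute $x=z-tse_3$, where $z=(x',\phi_i(x'))$. Then $t^2\Tr\hat T_{m_t}^j$ is the sum over $i$ of
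\[
\iint\theta_i(x)\,t^3\Tr\big[m_t(x)\,\mathcal E_x\hat T_{m_t}^{j-1}\mathcal E_x^*\big]\,ds\,dx'.
\]
The integrand is bounded by $C_{\eta,j}\,s^{-3}1_{\{s>\eta\}}$, so dominated convergence is available.

To find the pointwise limit, rescale unitarily by $\E\mapsto t^{3/2}\E(z+t\,\cdot)$. The operator $\hat T_{m_t}$ becomes $\hat\Pi_tm_t(z+t\,\cdot)\hat\Pi_t$, which converges strongly and boundedly to $\hat\Pi_Hm^z\hat\Pi_H$ by Lemma \ref{lm:proj}. The map $t^{3/2}\mathcal E_x$ becomes evaluation at $-se_3\in H$. For small $t$, this is integration against a fixed radial bump function centered there. Using \eqref{eq:half}, we find that for almost every $(x',s)$ the integrand tends to
\[
\frac{\theta_i(z)}{(2\pi)^2}\int2|\xi|e^{-2|\xi|\sigma}\,\big(\bm v^*\cdot m^z(\sigma)\bm v\big)\,b_\eta(z,\xi)^{j-1}\,d\xi,\qquad\sigma=s\,\nu\cdot e_3.
\]
Since $ds\,dx'=d\sigma\,dS_z$, we conclude that
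\begin{equation}\label{eq:moments}
\lim_{t\to0^+}t^2\Tr\hat T_{m_t}^j=\int b_\eta^j\,d\vol,\qquad j\ge2.
\end{equation}

\emph{Counting.} Give each eigenvalue $\lambda$ of $\hat T_{m_t}$ the mass $t^2\lambda^2$. These positive measures are supported in $[-1/\eta,1/\eta]$, and by \eqref{eq:moments} their moments converge. So they converge weakly to the image of $b_\eta^2\,d\vol$ under $b_\eta$. For $\lambda>0$, this gives
\[
\vol\{\pm b_\eta>\lambda\}\le\liminf_{t\to0^+}t^2n_\pm(\lambda;\hat T_{m_t})\le\limsup_{t\to0^+}t^2n_\pm(\lambda;\hat T_{m_t})\le\vol\{\pm b_\eta\ge\lambda\}.
\]
Take $\lambda=1-2\varepsilon$ and $\lambda=1+2\varepsilon$, and apply \eqref{eq:Wineq} and \eqref{eq:trunc}. Let $\eta\to0$ and then $\varepsilon\to0$. By \eqref{eq:vol} and monotone convergence,
\[
t^2n_\pm(t;\hat T_\mu)=t^2n_\pm(1;\hat T_{\mu/t})\to16C_\pm.
\]
The same limit holds for $\hat L-\hat I$, because $\hat R\in\Sp_{3/2}$. By Lemma \ref{lm:L}, an eigenvalue $s$ of $\hat L-\hat I$ corresponds to the eigenvalue $s/(4+2s)$ of $\hat K$. This divides the constant by $16$.
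\end{proof}

\subsection{Operator polynomials and spectral series}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Proposition \ref{prop:model}, $\G-\G_0\in\Sp_{3/2,\infty}\subset\Sp_2$. Lemma \ref{lm:L} then gives, for $j=1,2$,
\[
\G(\hat I+2\G)^j+\big[0\oplus2^j(\hat I+\hat L)^{-1}\hat K^j\big]\in\Sp_2.
\]
Thus $\G(\hat I+2\G)$ and $\hat K$ belong to the same ideals among those in the theorem. Also $\G(\hat I+2\G)^2\in\Sp_2$ if and only if $\hat K\in\Sp_4$. Corollary \ref{cor:suf} and Proposition \ref{prop:nec} give all the equivalences.

If $\hat K$ were in $\Sp_2$, then $\Sigma$ would be of class $W^{2,2}$ and $t^2n(t;\hat K)$ would tend to $0$. This contradicts Proposition \ref{prop:weyl}, since $C_\Sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Formula \eqref{eq:weyl0} was proved in \S\ref{sec:model}. Let $\Sigma$ be asymptotically flat, so that $\hat K$ is compact. Apply Lemma \ref{lm:transfer} to \eqref{eq:model} with $c=-\frac12$ and $\varrho=\frac14$. Since $\hat A_0\ge0$, we obtain
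\begin{equation}\label{eq:compare}
n((1+\varepsilon)t;\hat K)-O(t^{-4/3})\le N(t)\le n((1-\varepsilon)t;\hat K)+O(t^{-4/3}),
\end{equation}
and likewise for $N_\pm$ and $n_\pm$. Proposition \ref{prop:weyl} now gives \eqref{eq:weyl1}. Conversely, $N(t)=O(t^{-2})$ implies $\hat K\in\Sp_{2,\infty}$, so that $\Sigma$ is of class $W^{2,2}$.

The eigenvalues accumulate only at $0$ and $-\frac12$. By \eqref{eq:weyl0}, the part of the series near $0$ converges if and only if $q>\frac32$. Multiply \eqref{eq:compare} by $t^{p-1}$ and integrate. For $p\ge2$, this shows that the part near $-\frac12$ converges if and only if $\hat K\in\Sp_p$. For $p>2$ that means class $B_p$. For $p=2$ it never happens, so the series diverges for all $p\le2$. This proves \eqref{eq:series}.

In \eqref{eq:abel}, the eigenvalues outside any fixed neighborhood of $-\frac12$ contribute a sum that stays bounded as $p\to2^+$. Suppose that $C_\Sigma<\infty$. Then \eqref{eq:weyl1} gives
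\[
(p-2)\sum_{|\lambda+1/2|<1/4}|\lambda+\tfrac12|^p=(p-2)\,p\int_0^{1/4}t^{p-1}N(t)\,dt\longrightarrow2C_\Sigma,
\]
and the remaining factor $2^p|\lambda|^2$ tends to $1$ as $p\to2$ and $\lambda\to-\frac12$. Suppose instead that $C_\Sigma=\infty$. Then \eqref{eq:compare} bounds the series from below by $c\|\hat K\|_{\Sp_p}^p-C$, uniformly for $2<p\le3$. By Proposition \ref{prop:nec}, $(p-2)\|\hat K\|^p_{\Sp_p}\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NP}]
The normal trace $\E\mapsto\nu\cdot\E$ is an isomorphism from $W$ onto the densities in $H^{-1/2}(\Sigma)$ with zero mean on the boundary of each component of $V$. This subspace has finite codimension. If $g=\nu\cdot\E$, then $-\G_0\E$ is the gradient of the single layer potential of $g$, whose interior normal derivative is $\frac12g-\mathcal K^*g$. Thus $\hat K$ is similar to the restriction of $\mathcal K^*$ to this subspace. The assertions on operator ideals and on $C_\pm$ follow from those for $\hat K$.

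For $\alpha=1$, a $C^{1,\alpha}$ surface is of class $W^{2,2}$, and the Weyl law applies. For $\alpha<1$, we have $\beta_\phi\le Cr^\alpha$. So $\Sigma$ is of class $B_{2/\alpha,\infty}$, which gives $|\lambda_j|=O(j^{-\alpha/2})$. On the other hand, $C^{1,\alpha}$ is not locally contained in $B^{1+\alpha}_{2/\alpha,2/\alpha}$, as the lacunary series $\sum_j2^{-j(1+\alpha)}\cos(2^jx_1)$ shows. A $C^{1,\alpha}$ boundary containing a piece of this graph has $\sum_j|\lambda_j|^{2/\alpha}=\infty$.
\end{proof}

\begin{remark}
The last example also shows that $\G(\hat I+2\G)^2$, which is Hilbert--Schmidt on all $C^{1,\alpha}$ dielectrics with $\alpha>\frac12$, can fail to be so when $\alpha=\frac12$.
\end{remark}

\begin{remark}
Two matters are left open. When $\Sigma$ is asymptotically flat and $C_\Sigma=\infty$, we have proved that $t^2N(t)$ is unbounded and that the averaged limit \eqref{eq:abel} is infinite. We have not proved that $t^2N(t)\to\infty$. Also, the equivalences above are within the class of Lipschitz boundaries, and we make no claim about rougher ones.
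\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Ahlfors} L.~V. Ahlfors, Remarks on the Neumann--Poincar\'e integral equation, \emph{Pacific J. Math.} 2 (1952).
\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak, Asymptotics of the spectrum of pseudodifferential operators with anisotropic-homogeneous symbols, I, II, \emph{Vestnik Leningrad. Univ.} (1977, 1979).
\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001.
\bibitem{CZ} A.~P. Calder\'on and A. Zygmund, Local properties of solutions of elliptic partial differential equations, \emph{Studia Math.} 20 (1961).
\bibitem{CDS} M. Costabel, E. Darrigrand and H. Sakly, The essential spectrum of the volume integral operator in electromagnetic scattering by a homogeneous body, \emph{C. R. Math.} 350 (2012), 193--197.
\bibitem{Dorronsoro} J.~R. Dorronsoro, Mean oscillation and Besov spaces, \emph{Canad. Math. Bull.} 28 (1985).
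\bibitem{FSZ} R.~L. Frank, F. Sukochev and D. Zanin, Asymptotics of singular values for quantum derivatives, \emph{Trans. Amer. Math. Soc.} 376 (2023).
\bibitem{FP} M.~J. Friedman and J.~E. Pasciak, Spectral properties for the magnetization integral operator, \emph{Math. Comp.} 43 (1984).
\bibitem{FKM} S. Fukushima, H. Kang and Y. Miyanishi, Decay rate of the eigenvalues of the Neumann--Poincar\'e operator, arXiv:2304.04772.
\bibitem{GK} I.~C. Gohberg and M.~G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.
\bibitem{HMT} S. Hofmann, M. Mitrea and M. Taylor, Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains, \emph{Int. Math. Res. Not.} (2010).
\bibitem{JW} S. Janson and T.~H. Wolff, Schatten classes and commutators of singular integral operators, \emph{Ark. Mat.} 20 (1982).
\bibitem{JKM} Y.-G. Ji, D. Kawagoe and Y. Miyanishi, Precise eigenvalue asymptotics for electrostatic layer potential operators, arXiv:2611.22269.
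\bibitem{Jones} G.~L. Jones, The Grunsky operator and the Schatten ideals, \emph{Michigan Math. J.} 46 (1999).
\bibitem{KPS} D. Khavinson, M. Putinar and H.~S. Shapiro, Poincar\'e's variational problem in potential theory, \emph{Arch. Ration. Mech. Anal.} 185 (2007).
\bibitem{Luecking} D.~H. Luecking, Trace ideal criteria for Toeplitz operators, \emph{J. Funct. Anal.} 73 (1987).
\bibitem{Miyanishi} Y. Miyanishi, Weyl's law for the eigenvalues of the Neumann--Poincar\'e operators in three dimensions: Willmore energy and surface geometry, arXiv:1806.03657.
\bibitem{MR} Y. Miyanishi and G. Rozenblum, Eigenvalues of the Neumann--Poincar\'e operator in dimension 3: Weyl's law and geometry, \emph{St. Petersburg Math. J.} 31 (2020), 371--386.
\bibitem{Ringrose} J.~R. Ringrose, \emph{Compact Non-self-adjoint Operators}, Van Nostrand Reinhold, 1971.
\bibitem{RS} R. Rochberg and S. Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators, \emph{J. Funct. Anal.} 86 (1989).
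\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.
\bibitem{Zhou} Y. Zhou, Spectral structure of electromagnetic scattering on arbitrarily shaped dielectrics, arXiv:0911.4540.
\bibitem{ZhouI} Y. Zhou, Quantitative spectral analysis of electromagnetic scattering. I: $L^2$ and Hilbert--Schmidt norm bounds, arXiv:1007.4375.
\end{thebibliography}

\end{document}
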